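\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rp}{r_{24}}
\newcommand{\rprim}{r_{3,\mathrm{prim}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Planes in $\Z^4$ and pairs of points on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chinta and Pereira J\'unior relating the Dirichlet series which counts planes in $\Z^4$ to the quadratic $A_3$ Weyl group multiple Dirichlet series. Both series are compared with the one counting pairs of integer points on a sphere, so that no explicit formula for the number of planes is needed.
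\end{abstract}
\maketitle

\section{Introduction}

Let $r_3(n)$ be the number of integer points on the sphere $x^2+y^2+z^2=n$. Gauss and Dirichlet expressed this number through the value at $1$ of a quadratic $L$-function. As a consequence, the Dirichlet series of $r_3(n)$ is related to a Whittaker coefficient of an Eisenstein series on the double cover of $\GL_3$, see Chinta-Offen \cite{CO}. Chinta and Pereira J\'unior \cite{CP} found the corresponding statement for $\GL_4$, in which points are replaced by planes.

Call a sublattice $L\subset\Z^4$ \emph{primitive} if $\Z^4/L$ is torsion free, and let $\rp(n)$ be the number of primitive sublattices of rank two and covolume $\sqrt n$. Put
\[
Z_P^{(3)}(w)=\sum_{d\equiv 3\ (4)}\frac{\rp(d)}{d^w},
\qquad
\zeta_2(s)=\sum_{c\text{ odd}}\frac1{c^s},
\]
both sums being over positive integers. The main theorem of \cite{CP} is the identity
\begin{equation}\label{eq:main}
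\frac{\pi^2}{128}\,\zeta_2(2w)\,\zeta_2(2w-1)\,Z_P^{(3)}(w)=Z_{A_3}^{(3)}(1,1,w-1),
\end{equation}
where $Z_{A_3}^{(3)}$ is the multiple Dirichlet series defined in Section \ref{sec:wmds}. The left side comes from an orthogonal period of the $(2,2)$ Eisenstein series on $\GL_4$, and the right side from a metaplectic Whittaker coefficient, in keeping with a conjecture of Jacquet \cite{Jac}. The constant is printed as $\pi^2/256$ in \cite[Thm.~6.1]{CP}, which is correct if each plane is counted with both of its orientations. We explain this factor of $2$, and a misprinted sign in the definition of $Z_{A_3}$, in Remark \ref{rem:misprints}.

The proof in \cite{CP} has four steps.
\begin{itemize}
\item Planes are parametrized by ``pair-primitive'' pairs of quaternions, using the Klein map and its integrality properties from Aka-Einsiedler-Wieser \cite{AEW}.
\item An explicit formula for $\rp(d)$ is deduced.
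\item This formula is summed over all $d$ with a given squarefree part.
\item The resulting Euler factors are compared with those of $Z_{A_3}$, separately for split, inert and ramified primes.
\end{itemize}
Wurzinger \cite[Sec.~2]{Wur} has recently replaced the first step by a linear change of variables, and has rederived the explicit formula by M\"obius inversion. Her paper concerns the asymptotics of $\rp$ and does not treat the last two steps.

In the present paper we dispense with the explicit formula, its summation and the division into cases. Instead we compare each side of \eqref{eq:main} with
\begin{equation}\label{eq:D}
D(w)=\sum_{d\equiv3\ (8)}\frac{r_3(d)^2}{d^w}.
\end{equation}
This accounts for the two zeta factors one at a time. Multiplying $Z_P^{(3)}(w)$ by $\zeta_2(2w)$ removes the primitivity condition and gives $D(w)/2$. The Euler factors of $r_3(d)/\sqrt d$ satisfy the recursion $h_{m+2}=1+h_m/p$ at every odd prime $p$, and squaring this recursion gives the $p$-part of $Z_{A_3}$, up to the Euler factor of $\zeta_2(2w-1)$.

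Each of our three auxiliary statements has appeared in some form. Proposition \ref{prop:planes} and its proof are essentially \cite[Lems.~2.1 and 2.2]{Wur}, and the change of variables is the Klein map of \cite{AEW} written in coordinates. Lemma \ref{lem:euler} is a form of Bateman's formula \cite[Thm.~B]{Bat}. Lemma \ref{lem:square} is the diagonal case of a Rankin-Selberg identity stated by Chinta and Gunnells \cite[Ex.~3.7]{CG}. Our contribution is to observe that these three statements give \eqref{eq:main} at once, and that a single recursion yields the last two. We prove all three. Besides the Pl\"ucker embedding and basic facts about Dirichlet series, we quote only the formula of Gauss and Dirichlet, on which \cite{CP} and \cite{Wur} also rely.

The paper is arranged as follows. Section \ref{sec:planes} relates planes to pairs of points on the sphere, and Section \ref{sec:three} writes $r_3(d)$ as an Euler product. In Section \ref{sec:wmds} we define the $A_3$ series and prove \eqref{eq:main} as Theorem \ref{thm:main}. Section \ref{sec:further} raises two questions.

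\section{Planes and representation numbers}
\label{sec:planes}

In this section we express $Z_P^{(3)}(w)$ in terms of $D(w)$.

For $u,v\in\Q^4$ write $z_{ij}=u_iv_j-u_jv_i$, and arrange these six coordinates of $u\wedge v$ in two vectors
\[
\alpha=(z_{12},z_{13},z_{14}),\qquad \beta=(z_{34},-z_{24},z_{23}).
\]
The Pl\"ucker embedding is a bijection from the planes in $\Q^4$, or equivalently the primitive rank two sublattices of $\Z^4$, onto the rational points of the projective quadric $\alpha\cdot\beta=0$. A basis $u,v$ of a primitive lattice extends to a basis of $\Z^4$. Hence $u\wedge v$ belongs to a basis of $\bigwedge^2\Z^4$, and its coordinates are coprime. By Lagrange's identity, $|\alpha|^2+|\beta|^2=|u|^2|v|^2-(u\cdot v)^2$ is the square of the covolume. Since a rational projective point has two representatives with coprime integer coordinates, $2\rp(n)$ is the number of primitive vectors $(\alpha,\beta)\in\Z^6$ such that
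\begin{equation}\label{eq:plucker}
\alpha\cdot\beta=0,\qquad |\alpha|^2+|\beta|^2=n.
\end{equation}

\begin{prop}\label{prop:planes}
If $d\equiv3\pmod4$, then
\[
r_3(d)^2=2\sum_{c^2\mid d}\rp(d/c^2).
\]
\end{prop}

\begin{proof}
The right side counts all integer solutions of \eqref{eq:plucker} with $n=d$, sorted by the greatest common divisor $c$ of their coordinates. These two equations are equivalent to
\[
|\alpha+\beta|^2=|\alpha-\beta|^2=d.
\]
If $\xi,\eta\in\Z^3$ satisfy $|\xi|^2=|\eta|^2=d$, then all their coordinates are odd, so the vectors $(\xi\pm\eta)/2$ are integral. Thus $(\alpha,\beta)\mapsto(\alpha+\beta,\alpha-\beta)$ is a bijection from the solutions onto the $r_3(d)^2$ pairs $(\xi,\eta)$.
\end{proof}

Odd squares are congruent to $1$ mod $8$. So $r_3(d)=0$ for $d\equiv7\pmod 8$, and multiplication by an odd square preserves the class of $d$ mod $8$. Summing the proposition against $d^{-w}$ therefore gives
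\begin{equation}\label{eq:left}
D(w)=2\,\zeta_2(2w)\,Z_P^{(3)}(w).
\end{equation}
These series converge absolutely for $\re(w)>2$, since the divisor bound for sums of two squares gives $r_3(d)\ll_\varepsilon d^{1/2+\varepsilon}$.

\section{An Euler product for sums of three squares}
\label{sec:three}

In this section we describe the Euler factors of $r_3(d)$ by a recursion. Products over $p$ are taken over the odd primes in increasing order. Each infinite product in this section differs in only finitely many factors from the convergent Euler product of $L(1,\chi)$, for a nonprincipal quadratic character $\chi$.

Let $\rprim(d)$ be the number of primitive vectors $\xi\in\Z^3$ with $|\xi|^2=d$. Gauss's theorem on three squares and Dirichlet's class number formula together read as follows, see \cite[Thm.~B]{Bat} or \cite[Chap.~4]{Gro}.

\begin{thm}[Gauss, Dirichlet]\label{thm:gauss}
For every positive integer $d\equiv3\pmod8$,
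\[
\rprim(d)=\frac{16}{\pi}\sqrt d\,\prod_{p}\left(1-\left(\frac{-d}{p}\right)\frac1p\right)^{-1}.
\]
\end{thm}

For such $d$ write $d=\prod_p p^{m_p}$, let $d_0$ be the squarefree part of $d$, and let $\chi=\left(\frac{-d_0}{\cdot}\right)$. Denote by $\hat n$ the largest divisor of $n$ prime to $d_0$, and set
\[
x_p=\chi(\hat p)/p=\pm1/p.
\]
Note that $x_p$ does not change when $d$ is divided by a square, and that $px_p^2=1/p$. For each odd prime $p$, which we omit from the notation, define
\begin{equation}\label{eq:rec}
h_0(x)=\frac1{1-x},\qquad h_1(x)=1,\qquad h_{m+2}(x)=1+px^2\,h_m(x).
\end{equation}

\begin{lem}\label{lem:euler}
If $d\equiv3\pmod8$, then
\[
r_3(d)=\frac{16}{\pi}\sqrt d\,\prod_p h_{m_p}(x_p).
\]
\end{lem}

\begin{proof}
Put $\ell_0(x)=1/(1-x)$ and $\ell_m(x)=1$ for $m\geq1$. Iterating \eqref{eq:rec} gives
\[
h_m(x_p)=\sum_{0\leq j\leq m/2}p^{-j}\ell_{m-2j}(x_p).
\]
Let $c=\prod_p p^{j_p}$ with $c^2\mid d$. The symbol $\bigl(\frac{-d/c^2}{p}\bigr)$ is $\chi(\hat p)$ if $m_p=2j_p$ and is zero otherwise. Hence Theorem \ref{thm:gauss} gives
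\[
r_3(d)=\sum_{c^2\mid d}\rprim(d/c^2)
=\frac{16}{\pi}\sqrt d\,\sum_{c^2\mid d}\ \prod_p p^{-j_p}\ell_{m_p-2j_p}(x_p).
\]
The exponents range independently over $0\leq j_p\leq m_p/2$, so the sum factors as claimed.
\end{proof}

\section{The $A_3$ multiple Dirichlet series}
\label{sec:wmds}

In this section we define the right side of \eqref{eq:main} and express it in terms of $D(w)$.

\subsection{Definition of the series}
The $p$-part of the quadratic $A_3$ series is the rational function \cite[Ex.~3.7]{CG}
\begin{multline}\label{eq:H}
H(x_1,x_2,y)=\sum_{k,l,m\geq0}a(p^k,p^l,p^m)\,x_1^kx_2^ly^m\\
=\frac{1-x_1y-x_2y+x_1x_2y+px_1x_2y^2(1-x_1-x_2+x_1x_2y)}
{(1-x_1)(1-x_2)(1-y)(1-px_1^2y^2)(1-px_2^2y^2)(1-p^2x_1^2x_2^2y^2)}.
\end{multline}
Extend $a(n_1,n_2,d)$ multiplicatively to triples of odd positive integers. With $\chi$ and $\hat n$ attached to $d$ as in Section \ref{sec:three}, the series considered in \cite{CP} is
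\[
Z_{A_3}^{(3)}(s_1,s_2,w)=\sum_{d\equiv3\ (8)}\frac{C_d(s_1,s_2)}{d^w},
\]
where
\[
C_d(s_1,s_2)=\sum_{n_1,n_2\text{ odd}}
\frac{\chi(\hat n_1)\chi(\hat n_2)\,a(n_1,n_2,d)}{n_1^{s_1}n_2^{s_2}}.
\]
Let $H_m(x_1,x_2)$ be the coefficient of $y^m$ in $H$. By multiplicativity,
\[
C_d(s_1,s_2)=\prod_pH_{m_p}\bigl(\chi(\hat p)p^{-s_1},\chi(\hat p)p^{-s_2}\bigr).
\]
Since $H_0=(1-x_1)^{-1}(1-x_2)^{-1}$ and every $H_m/H_0$ is a polynomial, this is $L(s_1,\chi)L(s_2,\chi)$ times finitely many factors regular at $(1,1)$. As in \cite{CP}, we specialize to $s_1=s_2=1$ by evaluating these $L$-functions at $1$, so that
\begin{equation}\label{eq:Cd}
C_d(1,1)=\prod_pH_{m_p}(x_p,x_p).
\end{equation}

\subsection{Proof of the main theorem}
We first square the recursion \eqref{eq:rec}.

\begin{lem}\label{lem:square}
As power series in $y$,
\[
H(x,x,y)=\frac1{1-px^2y^2}\sum_{m\geq0}h_m(x)^2y^m.
\]
\end{lem}

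\begin{proof}
Put $q=px^2$, $A=\sum h_my^m$ and $B=\sum h_m^2y^m$. The relations $h_{m+2}=1+qh_m$ and $h_{m+2}^2=1+2qh_m+q^2h_m^2$ give
\begin{align*}
(1-qy^2)A&=\frac1{1-x}+\frac y{1-y}=\frac{1-xy}{(1-x)(1-y)},\\
(1-q^2y^2)B&=\frac1{(1-x)^2}+\frac y{1-y}+2qy^2A.
\end{align*}
Clearing denominators, we find
\begin{align*}
(1-x)^2(1-y)&(1-qy^2)(1-q^2y^2)B\\
&=(1-2xy+x^2y)(1-qy^2)+2qy^2(1-x)(1-xy)\\
&=1-2xy+x^2y+qy^2(1-2x+x^2y).
\end{align*}
This is the numerator of \eqref{eq:H} at $x_1=x_2=x$. The denominator there is $(1-x)^2(1-y)(1-qy^2)^2(1-q^2y^2)$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:main}
For $\re(w)>2$,
\[
Z_{A_3}^{(3)}(1,1,w-1)=\frac{\pi^2}{256}\,\zeta_2(2w-1)D(w)
=\frac{\pi^2}{128}\,\zeta_2(2w)\zeta_2(2w-1)Z_P^{(3)}(w).
\]
\end{thm}

\begin{proof}
Since $px_p^2=1/p$, Lemma \ref{lem:square} gives
\[
H_m(x_p,x_p)=\sum_{0\leq j\leq m/2}p^{-j}h_{m-2j}(x_p)^2.
\]
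Substitute this in \eqref{eq:Cd} and expand, writing $c=\prod_pp^{j_p}$. Applying Lemma \ref{lem:euler} to each $d/c^2$, we obtain
\[
C_d(1,1)=\sum_{c^2\mid d}\frac1c\prod_ph_{m_p-2j_p}(x_p)^2
=\frac{\pi^2}{256\,d}\sum_{c^2\mid d}c\,r_3(d/c^2)^2.
\]
Multiplying by $d^{1-w}$ and summing over $d\equiv3\pmod8$ proves the first equality, with absolute convergence. The second is \eqref{eq:left}.
\end{proof}

\subsection{Remarks on the statement}
The proof is complete. We now compare the result with the statement printed in \cite{CP}, and record its analogue for the other odd values of $d$.

\begin{rem}\label{rem:misprints}
We have made two corrections to \cite{CP}, and both are forced.

First, the factor $c_d=1/2$ of \cite[Prop.~5.4]{CP} is omitted in \cite[Thm.~5.5]{CP}. The series used there from that point on is thus $2Z_P^{(3)}$, which counts oriented planes, and for this series Theorem \ref{thm:main} gives the printed constant $\pi^2/256$. As a check, $\rp(3)=32$, while the coefficient of $3^{-w}$ on the right of \eqref{eq:main} is $3\bigl(\frac32\cdot\frac{\pi}{3\sqrt3}\bigr)^2=\pi^2/4$.

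Second, the term $px_1^2x_2^2y^3$ in the numerator of \eqref{eq:H} is printed with a minus sign in \cite{CP}. It has a plus sign in \cite{CG}, from which the definition is taken. We have $\rp(27)=480$, and the coefficient of $27^{-w}$ on both sides of \eqref{eq:main} is $19\pi^2/4$. The minus sign would change it to $35\pi^2/8$ on the right without affecting the coefficient of $3^{-w}$.
\end{rem}

\begin{rem}
Define $Z_P^{(1)}$ and $Z_{A_3}^{(1)}$ by summing over $d\equiv1\pmod4$ instead, and by replacing $\chi(\hat n)$ throughout with $\left(\frac{d_0}{\hat n}\right)\left(\frac{-4}{n}\right)$. Only two constants in the proof change. Theorem \ref{thm:gauss} holds with $24$ in place of $16$, by the same references. Proposition \ref{prop:planes} holds with $6$ in place of $2$: each of $\xi,\eta$ now has exactly one odd coordinate, so by symmetry one third of the pairs are congruent mod $2$. Hence, for $\re(w)>2$,
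\[
Z_{A_3}^{(1)}(1,1,w-1)=\frac{\pi^2}{96}\,\zeta_2(2w)\zeta_2(2w-1)Z_P^{(1)}(w).
\]
\end{rem}

\section{Further questions}
\label{sec:further}

We have seen that the two sides of \eqref{eq:main} agree because each is, up to a zeta factor and a constant, the Rankin-Selberg series \eqref{eq:D}. This suggests two questions.

\begin{itemize}
\item The counting argument of Section \ref{sec:planes} extends to even $d$, see \cite[Lem.~2.2]{Wur}. Which metaplectic Whittaker function at the prime $2$ corresponds to the full series $\sum_{d\geq1}\rp(d)d^{-w}$?
\item The substitution $(\alpha,\beta)\mapsto(\alpha+\beta,\alpha-\beta)$ splits $\bigwedge^2\Q^4$ into its self-dual and anti-self-dual parts. For a positive definite quaternary form of determinant $\Delta$, the analogous splitting is defined over $\Q(\sqrt\Delta)$. Can it be used in the same way to compute the corresponding orthogonal period of the $(2,2)$ Eisenstein series?
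\end{itemize}

\end{document}
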